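\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Pot}{\mathcal{U}}
\DeclareMathOperator{\SH}{SH}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newtheorem{pheo}{Theorem}
\renewcommand{\thepheo}{\Alph{pheo}}
\numberwithin{equation}{section}

\begin{document}

\noindent{\large\bf A short proof of Chyzhykov's theorem on approximation of subharmonic functions in the unit disk}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Throughout, $\D$ is the open unit disk, $m$ is area, $\delta_\zeta$ is the unit mass at $\zeta$, and $U(E,t)$ is the open $t$-neighbourhood of a set or a point $E$. For a domain $G$, the class $\SH(G)$ consists of the subharmonic functions $u\not\equiv-\infty$ in $G$, and $\mu_u$ is the Riesz measure of $u$. Measures are positive unless they are called signed. We put
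$$
\Pot_\mu(z)=\int\log|z-\zeta|\,d\mu(\zeta),\qquad \|v\|=\int_\D|v|\,dm .
$$

How close can $\log|f|$, with $f$ analytic, be to a given subharmonic function $u$? For $u$ of finite order in the plane, R.~S.~Yulmukhametov \cite{Yul} achieved the error $O(\log|z|)$ outside a small exceptional set. Yu.~Lyubarskii and Eu.~Malinnikova showed that no growth condition is needed when the error is averaged over disks.

\begin{pheo}[\cite{LM}]
If $u\in\SH(\CC)$ and $q>1/2$, then some entire function $f$ satisfies
$$
\frac1{\pi R^2}\int_{|z|<R}\bigl|u-\log|f|\bigr|\,dm<q\log R
$$
for all sufficiently large $R$.
\end{pheo}

Sharper bounds under lower estimates on $\mu_u$ are given in \cite{LM,AA}, and functions of finite order in the disk were studied by M.~Girnyk \cite{Gi}. For arbitrary subharmonic functions in the disk, I.~Chyzhykov \cite[Theorem~1]{Ch} proved that the integral error can be bounded by an absolute constant. Our aim is to give a short elementary proof of his theorem. The proof also supplies a value of the constant, which we have not tried to optimize.

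\begin{theorem}\label{t:1}
For every $u\in\SH(\D)$ there is a function $f$, analytic in $\D$, with
\begin{equation}\label{e:main}
\int_\D\bigl|u(z)-\log|f(z)|\bigr|\,dm(z)\le 352\pi .
\end{equation}
\end{theorem}

As in \cite{Ch}, an estimate on circles follows. Let $l$ denote length.

\begin{corollary}
For $u$ and $f$ as in Theorem~\ref{t:1} there is a set $E\subset[0,1)$ with $l(E\cap[R,1))=o(1-R)$ as $R\uparrow1$, such that
$$
I(r):=\int_0^{2\pi}\bigl|u(re^{i\theta})-\log|f(re^{i\theta})|\bigr|\,d\theta\le\frac1{1-r},\qquad r\in[0,1)\setminus E .
$$
\end{corollary}

Indeed, if $E$ is the set where the inequality fails, then $l(E\cap[R,1))\le(1-R)\int_R^1I(r)\,dr$, and the integral tends to zero by \eqref{e:main}.

The only earlier proof of Theorem~\ref{t:1} that we know is the one in \cite{Ch}. It rests on Yulmukhametov's theorem on partitioning a measure by rectangles of bounded eccentricity and bounded overlap \cite{Yul,Dr}. That theorem is applied in each of infinitely many annular sectors, after $\mu_u$ has been put in general position. The mass left over is handled by a canonical integral and Nevanlinna theory, the resulting series is estimated in three zones, and the central disk is treated separately.

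Two observations make these steps unnecessary. First, it is enough to split a finite measure into pieces of mass $2$ whose diameters $d_j$ satisfy $\sum d_j^2\le C$. The shapes and overlaps of the pieces do not matter, and such a splitting comes from the Pythagorean theorem. Second, the resulting bound does not depend on the total mass, so Montel's theorem takes us from finite measures to arbitrary ones with no estimate near the unit circle. Apart from Montel's theorem, we use only basic facts on integration and on subharmonic functions, including the Riesz decomposition \cite{Ra}.

\medskip
\noindent{\it Remark 1.1.} The following ideas are borrowed. Replacing a piece of mass $2$ by two points with the same first and second moments is the method of \cite{LM,AA,Ch}; in \cite{AA} the use of mass $2$ is attributed to A.~F.~Grishin. Lemma~\ref{l:2} is a scale-invariant form of the local estimates in those papers. The Proposition in Subsection~2.2 is a variant of the one with which \cite{Ch}, following \cite{LM}, answers a question of M.~Sodin; we prove it without the partition theorem. Lemma~\ref{l:1} is D.~J.~Newman's inequality for paths in a right triangle (\cite[Problem~57]{Ne}, see also \cite[Lemma~6.1]{BCD}), stated for all subsequences of the path at once. The order constructed there is that of the Sierpi\'nski--P\'olya plane-filling curve, and cutting a measure into equal parts along such a curve is a known device in sampling \cite{HO,GCW}. Our contribution is to use this device in place of the partition theorem, and compactness in place of the boundary analysis.

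\medskip
Since the boundary plays no role, the argument also applies to other domains.

\begin{theorem}\label{t:2}
Let $G$ be any domain contained in a disk of radius $R$. For every $u\in\SH(G)$ there is a function $f$, analytic in $G$, with
$$
\int_G\bigl|u(z)-\log|f(z)|\bigr|\,dm(z)\le 352\pi R^2 .
$$
\end{theorem}

\section{Proof of Theorem \ref{t:1}}

\subsection*{2.1. Preliminaries}

The {\it cost} of a finite sequence of points in the plane is the sum of the squared distances between its consecutive terms.

\begin{lemma}\label{l:1}
Let $T$ be a closed isosceles right triangle with hypotenuse $[a,b]$. Every finite set $S\subset T$ has a linear order $\preceq$ with the following property: whenever $k\ge0$ and $z_1\preceq\dots\preceq z_k$ are points of $S$, not necessarily distinct, the sequence $a,z_1,\dots,z_k,b$ has cost at most $|a-b|^2$.
\end{lemma}

\begin{proof}
The triangle lies in the closed disk with diameter $[a,b]$, so $|a-z|^2+|z-b|^2\le|a-b|^2$ for $z\in T$. This settles the case when $S$ has at most one point.

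Let $c$ be the vertex of the right angle. The altitude from $c$ cuts $T$ into closed isosceles right triangles $T'$ and $T''$ with hypotenuses $[a,c]$ and $[c,b]$. Each such bisection divides the diameter by $\sqrt2$, so after finitely many rounds of bisection no triangle contains two points of $S$. By induction on the number of rounds needed, we may assume that $S'=S\cap T'$ and $S''=S\setminus T'$ are ordered as required in $T'$ and $T''$ respectively. Order $S$ by placing $S'$ before $S''$.

In a sequence $a,z_1,\dots,z_k,b$ as in the statement, insert $c$ immediately after the initial part formed by $a$ and the $z_i$ belonging to $S'$. The cost does not decrease: any $x,y\in T$ satisfy $|x-y|^2\le|x-c|^2+|c-y|^2$, because $T$ has a right angle at $c$. By the induction hypothesis, the new sequence has cost at most $|a-c|^2+|c-b|^2=|a-b|^2$.
\end{proof}

\begin{lemma}\label{l:2}
Let $\nu$ be a compactly supported measure of mass $2$, and let $d=\diam\supp\nu$. There is a monic quadratic polynomial $p$ such that
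$$
\int_\CC\bigl|\Pot_\nu-\log|p|\bigr|\,dm\le14\pi d^2 .
$$
\end{lemma}

\begin{proof}
If $d=0$, then $\nu=2\delta_\zeta$, and we take $p(z)=(z-\zeta)^2$. Let $d>0$. Dilating $\nu$ and the zeros of $p$ by a factor $t$ adds $2\log t$ to both $\Pot_\nu$ and $\log|p|$ at corresponding points, and so multiplies the integral by $t^2$. After a dilation and a translation we may therefore assume that $d=1$ and $\int\zeta\,d\nu(\zeta)=0$. Then $0$ lies in the convex hull of $\supp\nu$, whence $\supp\nu\subset\overline\D$.

Choose $w$ with $2w^2=\int\zeta^2\,d\nu(\zeta)$, so that $|w|\le1$, and put
$$
p(z)=z^2-w^2,\qquad \sigma=\nu-\delta_w-\delta_{-w}.
$$
Then $\Pot_\nu-\log|p|=\Pot_\sigma$ almost everywhere. The signed measure $\sigma$ is supported in $\overline\D$, has total variation at most $4$, and annihilates $1$, $\zeta$ and $\zeta^2$. Consequently,
\begin{align*}
\Pot_\sigma(z)&=-\int\log\frac2{|z-\zeta|}\,d\sigma(\zeta)&&\text{for almost all } z\in\D,\\
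\Pot_\sigma(z)&=\int\log\Bigl|1-\frac\zeta z\Bigr|\,d\sigma(\zeta)=-\Re\sum_{k\ge3}\frac1{kz^k}\int\zeta^k\,d\sigma(\zeta)&&\text{for } |z|>1 .
\end{align*}
Since $\D\subset U(\zeta,2)$ for $\zeta\in\overline\D$, integration gives
\begin{align*}
\int_\CC|\Pot_\sigma|\,dm&\le4\int_{|z|<2}\log\frac2{|z|}\,dm(z)+4\sum_{k\ge3}\int_{|z|>1}\frac{dm(z)}{k|z|^k}\\
&=8\pi+8\pi\sum_{k\ge3}\frac1{k(k-2)}=14\pi .\qedhere
\end{align*}
\end{proof}

\subsection*{2.2. Approximation of a potential}

\begin{proposition}
For every finite measure $\mu$ on $\overline\D$ there is a polynomial $P$ with $\bigl\|\Pot_\mu-\log|P|\bigr\|\le352\pi$.
\end{proposition}

\begin{proof}
By continuity of translations in $L^1$, the map $\zeta\mapsto\log|\cdot-\zeta|$ is uniformly continuous from $\overline\D$ to $L^1(\D)$. Divide $\overline\D$ into finitely many Borel sets and move the mass of each set to one of its points. If the sets have small enough diameters, this changes the potential by at most $\pi$ in norm. Next add a mass $\alpha\in(0,2]$ at the origin to make the total mass an even integer. This changes the potential by $\alpha\bigl\|\log|z|\bigr\|=\alpha\pi/2\le\pi$. We obtain a measure $\nu$ of mass $2N$, $N\in\N$, with finite support $S\subset\overline\D$ and
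\begin{equation}\label{e:disc}
\|\Pot_\mu-\Pot_\nu\|\le2\pi .
\end{equation}

An isosceles right triangle with hypotenuse $5$ has inradius $5(\sqrt2-1)/2>1$, so one such triangle contains $\overline\D$. Order $S$ by Lemma~\ref{l:1}. Go through $S$ in this order and collect the mass of $\nu$ into consecutive portions $\nu_1,\dots,\nu_N$ of mass $2$, sharing an atom between successive portions when necessary. Thus $\nu=\sum\nu_j$, and $x\preceq y$ whenever $x\in\supp\nu_j$ and $y\in\supp\nu_{j+1}$.

Pick $x_j\preceq y_j$ in $\supp\nu_j$ with $|x_j-y_j|=d_j:=\diam\supp\nu_j$. Then $x_1\preceq y_1\preceq x_2\preceq\dots\preceq x_N\preceq y_N$, and Lemma~\ref{l:1} gives
\begin{equation}\label{e:sum}
\sum_{j=1}^Nd_j^2\le25 .
\end{equation}
Let $p_j$ be the polynomial that Lemma~\ref{l:2} provides for $\nu_j$, and let $P=p_1\cdots p_N$. By \eqref{e:disc} and \eqref{e:sum},
\[
\bigl\|\Pot_\mu-\log|P|\bigr\|\le2\pi+\sum_{j=1}^N\bigl\|\Pot_{\nu_j}-\log|p_j|\bigr\|\le2\pi+14\pi\cdot25=352\pi .\qedhere
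\]
\end{proof}

\subsection*{2.3. Approximation of $u$}

Let $G_n=U(0,1-2^{-n})$, $n\in\N$. The restriction $\mu_n$ of $\mu_u$ to $G_n$ is finite, and by the Riesz decomposition \cite[Theorem~3.7.9]{Ra},
\begin{equation}\label{e:riesz}
u=\Pot_{\mu_n}+h_n\quad\text{in } G_n,
\end{equation}
where $h_n$ is harmonic. Write $h_n=\Re g_n$ with $g_n$ analytic in $G_n$, and let $P_n$ be the polynomial that the Proposition provides for $\mu_n$. The function $f_n=P_ne^{g_n}$ is analytic in $G_n$, and
\begin{equation}\label{e:fn}
\int_{G_n}\bigl|u-\log|f_n|\bigr|\,dm\le352\pi .
\end{equation}

Given a compact set $K\subset\D$, choose $t>0$ with $\overline{U(K,t)}\subset\D$. For large $n$ we have $\overline{U(K,t)}\subset G_n$, and the sub-mean value inequality together with \eqref{e:fn} yields
$$
\pi t^2\log|f_n(z)|\le\int_{U(z,t)}\log|f_n|\,dm\le352\pi+\int_{U(K,t)}|u|\,dm,\qquad z\in K .
$$
The right-hand side does not depend on $n$ or $z$, and it is finite because $u$ is locally integrable. By Montel's theorem and the diagonal process, a subsequence of $(f_n)$ converges uniformly on compact sets to a function $f$ analytic in $\D$.

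Along this subsequence the integrands in \eqref{e:fn}, extended by zero outside $G_n$, tend to $\bigl|u-\log|f|\bigr|\in[0,+\infty]$ wherever $u$ is finite, hence almost everywhere. Fatou's lemma now gives \eqref{e:main}, which shows in particular that $f\not\equiv0$. Theorem~\ref{t:1} is proved.\qed

\section{Approximation in bounded domains}

For multiply connected domains we need the classical logarithmic conjugation theorem.

\begin{pheo}[see \cite{Ax}]\label{t:B}
Let $\Omega\subset\CC$ be a finitely connected domain, and choose points $a_1,\dots,a_s$, one in each bounded component of $\CC\setminus\Omega$. Every real harmonic function in $\Omega$ has the form $\Re g(z)+\sum_{k=1}^sc_k\log|z-a_k|$, where $g$ is analytic in $\Omega$ and the $c_k$ are real.
\end{pheo}

\begin{proof}[Proof of Theorem \ref{t:2}]
After a translation and a dilation we have $R=1$ and $G\subset\D$. Exhaust $G$ by an increasing sequence of finitely connected domains $G_n$ with $\overline{G_n}\subset G$. Fix $n$, decompose $u$ as in \eqref{e:riesz}, and apply Theorem~\ref{t:B} to $h_n$. The points $a_k$ lie in $\D$, since $\CC\setminus\D$ is contained in the unbounded component of $\CC\setminus G_n$. Let $P_n$ be the polynomial that the Proposition provides for the measure $\mu_n+\sum_k(c_k-\lfloor c_k\rfloor)\delta_{a_k}$. Then
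$$
f_n(z)=P_n(z)\,e^{g(z)}\prod_{k=1}^s(z-a_k)^{\lfloor c_k\rfloor}
$$
is analytic in $G_n$ and satisfies \eqref{e:fn}. The passage to the limit in Subsection~2.3 applies word for word with $G$ in place of $\D$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ax} S.~Axler, Harmonic functions from a complex analysis viewpoint, {\it Amer. Math. Monthly} {\bf 93} (1986), 246--258.

\bibitem{BCD} J.~Balogh, F.~C.~Clemen and A.~Dumitrescu, On a traveling salesman problem for points in the unit cube, arXiv:2310.02839.

\bibitem{AA} I.~Chyzhykov, Approximation of subharmonic functions, {\it St.~Petersburg Math. J.} {\bf 16} (2005), no.~3, 591--607; arXiv:0807.2052.

\bibitem{Ch} I.~E.~Chyzhykov, Approximation of subharmonic functions in the unit disk, {\it Zh. Mat. Fiz. Anal. Geom.} {\bf 4} (2008), no.~2, 211--236; arXiv:0807.0856.

\bibitem{Dr} D.~Drasin, Approximation of subharmonic functions with applications, in: {\it Approximation, Complex Analysis, and Potential Theory} (Montr\'eal, 2000), Kluwer, Dordrecht, 2001.

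\bibitem{GCW} M.~Gerber, N.~Chopin and N.~Whiteley, Negative association, ordering and convergence of resampling methods, arXiv:1707.01845.

\bibitem{Gi} M.~A.~Girnyk, Approximation of functions subharmonic in a disk by the logarithm of the modulus of an analytic function, {\it Ukrain. Mat. Zh.} {\bf 46} (1994), no.~8, 1080--1083.

\bibitem{HO} Z.~He and A.~B.~Owen, Extensible grids: uniform sampling on a space-filling curve, arXiv:1406.4549.

\bibitem{LM} Yu.~Lyubarskii and Eu.~Malinnikova, On approximation of subharmonic functions, {\it J. Anal. Math.} {\bf 83} (2001), 121--149.

\bibitem{Ne} D.~J.~Newman, {\it A Problem Seminar}, Springer, New York, 1982.

\bibitem{Ra} T.~Ransford, {\it Potential Theory in the Complex Plane}, Cambridge University Press, Cambridge, 1995.

\bibitem{Yul} R.~S.~Yulmukhametov, Approximation of subharmonic functions, {\it Anal. Math.} {\bf 11} (1985), no.~3, 257--282.

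\end{thebibliography}

\end{document}
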